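\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Cons}{\operatorname{Cons}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[A short proof of the sharp singularity asymptotics]
{A short proof of the sharp singularity asymptotics for discrete random matrices}
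\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_n$ be an $n\times n$ matrix whose entries are independent and
uniform on a set $S\subset\R$ of $q\ge2$ points. We give a short proof that
\begin{align*}
\PP\left(s_n(M_n)\le z/\sqrt n\right)\le Cz+a_n(S)+Cnq^{-n},
\end{align*}
where $C=C(S)$ and $a_n(S)$ is the contribution of zero, equal and
opposite rows and columns. Hu, Song and Wu proved this with a remainder
of order $n^{1+\varepsilon}q^{-n}$, thereby settling the singularity
conjecture for sign matrices. We replace their counting of subspaces by
a moment bound for the number of points of $S^n$ near the span of a few
random vectors.
\end{abstract}
\maketitle

\section{Introduction}

How likely is an $n\times n$ matrix $B_n$ of independent uniform signs
to be singular? The obvious reason for singularity is that two rows, or
two columns, agree up to sign. A classical conjecture asserts that all
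other reasons are negligible, that is,
\begin{align}
\PP\left(B_n\text{ is singular}\right)=(2+o(1))n^22^{-n}.
\label{eq:conj}
\end{align}

The bound $o(1)$ is due to Koml\'os \cite{Komlos}, and exponential decay
to Kahn, Koml\'os and Szemer\'edi \cite{KKS}. After improvements by Tao
and Vu \cite{TV} and by Bourgain, Vu and Wood \cite{BVW}, Tikhomirov
\cite{Tik} found the correct rate $(1/2+o(1))^n$. Jain, Sah and Sawhney
\cite{JSS} proved the analogue of \eqref{eq:conj} for finitely supported
laws that are not uniform on their support. The uniform laws, and with
them \eqref{eq:conj}, were settled recently by Hu, Song and Wu
\cite{HSW}. The purpose of this paper is to give a much shorter proof
of their theorem.

Fix a set $S\subset\R$ with $2\le q=|S|<\infty$, and let $\xi,\xi'$ be
independent and uniform on $S$. Let $M_n$ be an $n\times n$ matrix of
independent copies of $\xi$, with least singular value $s_n(M_n)$. Put
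\begin{align*}
a_n(S)=2n\PP(\xi=0)^n+n(n-1)\left(q^{-n}+\PP(\xi=-\xi')^n\right).
\end{align*}

\begin{theorem}\label{thm:main}
There is $C_{\ref{thm:main}}>0$, depending only on $S$, such that for
all $n\ge1$ and $z\ge0$,
\begin{align*}
\PP\left(s_n(M_n)\le z/\sqrt n\right)
\le C_{\ref{thm:main}}z+a_n(S)+C_{\ref{thm:main}}nq^{-n}.
\end{align*}
\end{theorem}

Theorem~1.1 of \cite{HSW} is the same inequality with last term
$C'(S,\varepsilon)n^{1+\varepsilon}q^{-n}$, for each $\varepsilon>0$.
It is therefore contained in Theorem~\ref{thm:main}. The case $z=0$
determines the singularity probability.

\begin{corollary}\label{cor:sing}
We have $\PP(M_n\text{ is singular})=a_n(S)+O_S(nq^{-n})$.
In particular, \eqref{eq:conj} holds.
\end{corollary}

Bounds of the form $Cz+e^{-cn}$ for the least singular value go back to
Rudelson and Vershynin \cite{RV}. For sign matrices, He and Cheng
\cite{HC} and Gong \cite{Gong} have shown that one can take $C=1$, and
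Gong obtains this with additive error $2^{-n+O(n^{1-\alpha})}$ for some
$\alpha>0$. That error is too large to give \eqref{eq:conj}.

The new step in our proof is Theorem~\ref{thm:count}. It says that the
number of points of $S^n$ close to bounded combinations of at most $cn$
random vectors is $O(n)$, in $L^p$ for $p$ as large as a small multiple
of $n$. Its proof is elementary and treats all real supports at once.

We quote three published results: the Kolmogorov--Rogozin inequality
\eqref{eq:rogozin}, a standard distance estimate \eqref{eq:distance},
and the bound of \cite{JSS} for almost constant vectors
(Lemma~\ref{lem:structured}). All three are also used in \cite{HSW}.
Everything else is proved here.

\subsection{Notation}

Let $\beta=\max\{1,\max_{a\in S}|a|\}$, and let $\Delta$ be the least
distance between distinct points of $S-S$. Distinct points of $S$ are
then at least $\Delta$ apart. The vector $\bxi$ is uniform on $S^n$.
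Three powers of $n$ are fixed throughout:
\begin{align*}
\gamma=n^{-3},\qquad \eta=n^{-10},\qquad T=n^{12}.
\end{align*}

For a vector or a matrix, $\norm\cdot_\infty$ is the largest absolute
value of an entry, and $\dist_\infty$ is the associated distance;
$\dist$ is Euclidean distance. The matrices $B_{I\cdot}$ and
$B_{\cdot J}$ consist of the rows in $I$ and of the columns in $J$.
In a product $uB$, the vector $u$ is a row. We write
$\vol(B)=\det(BB^{\mathsf T})^{1/2}$, and empty determinants equal one.

Unless stated otherwise, $c,C>0$ depend only on $S$ and may vary between
occurrences. In Sections~\ref{sec:count} and~\ref{sec:fourier}, and in
Proposition~\ref{prop:normal}, $n$ is assumed to be large in terms of
$S$ and of those fixed parameters among $\delta,\nu,M,\ell$ that occur.

\subsection{Organization}

Section~\ref{sec:outline} describes the argument and its sources.
The counting theorem is proved in Section~\ref{sec:count}.
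Section~\ref{sec:fourier} turns it into a small ball estimate for a
Gaussian coefficient vector, and Section~\ref{sec:main} transfers that
estimate to the normal of a random hyperplane.

\section{Outline of the proof}\label{sec:outline}

\subsection{Related work}

By the method of \cite{RV} and the structured estimate of \cite{JSS},
it is enough to show that the unit normal $Y$ to $n-1$ columns, when it
is not almost constant, satisfies
$\PP_{\bxi}(|\langle\bxi,Y\rangle|\le\tau)\le C\tau$ for all
$\tau\ge Cnq^{-n}$ with very high probability. Inversion of randomness
\cite{Tik} reduces this to a similar statement for a vector with
independent coordinates, where the failure probability must be
$e^{-Mn}$ with $M$ arbitrarily large.

We follow the plan of \cite{HSW} for that statement: split a Fourier
integral into three ranges, and bound the far range by an even moment
whose order grows with $n$. Our treatment of the first two ranges, the
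penalized maximal volume in Lemma~\ref{lem:integral}, the observation
that short approximate relations are exact, and the final assembly in
Section~\ref{sec:main} are all adapted from that paper. Gaussian
coefficients, the resulting moment identity \eqref{eq:moment}, and a
Gaussian form of inversion of randomness appear for sign matrices in
Gong's work \cite{Gong}. The perturbation in Lemma~\ref{lem:perturb} is
a continuous version of the random rounding in \cite{Tik}; as in
Livshyts \cite{Liv}, it needs no bound on the operator norm.

\subsection{The far frequencies}

In \cite{HSW} the $k$th moment is estimated by classifying frequency
vectors according to the dimension and density of their sets of
relations. This requires a count of subspaces, a recursive count of
approximate interpolation maps, and a weighted covering by slabs.
We do not classify frequencies. Instead we integrate them out, for a
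fixed $k\times n$ matrix $B$ with entries in $S$, and average over $B$
afterwards.

Choose a well separated set of rows of $B$ such that the other $d$ rows
are close to their span. At scale $\tau$, each of these $d$ rows
contributes a factor $N/(\tau q^n)$, where $N$ is the number of points
of $S^n$ available to it. If $N=O(n)$ and $\tau\ge Knq^{-n}$, the total
is $O(1/K)^d$. Moreover, all $k$ frequencies are large, so the integral
is negligible unless every row takes part in a relation. Hence either
$d$ is proportional to $k$, or some relation is long, and long relations
are very unlikely.

\subsection{Points near a random span}

Points of the cube in the span of random sign vectors were studied in
\cite{Odlyzko,KKS,Xie}, where the aim is to show that there are
typically no unexpected ones. We need the upper tail of their number.
If $N>nq^{3h+1}$, we find more than $h$ relations whose coefficient
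matrix has two disjoint, well conditioned square blocks. Disjoint blocks
of large rank are a familiar source of anticoncentration; see
\cite{Halasz} and Section~3 of \cite{HSW}. Here two blocks suffice. By
Cauchy--Schwarz, a random column satisfies all of the relations with
probability at most $e^{-ch}$. An approximate form of Lemma~2 in
\cite{KKS} then gives the tail bound $e^{-chn}$.

\section{Counting points near a random span}\label{sec:count}

For $B\in S^{r\times n}$, define
\begin{align*}
\cN(B)&=\{b\in S^n:\norm{uB-b}_\infty\le\eta
        \text{ for some }u\in[-1,1]^r\},\\
\cU(B)&=\{u\in[-1,1]^r:\dist_\infty(uB,S^n)\le\eta\}.
\end{align*}
For an integer $\ell\ge1$, write $B\in\cD_\ell$ if some $u\in\cU(B)$ has
at least $\ell$ entries of absolute value greater than $\gamma$.

\begin{theorem}\label{thm:count}
There are $c_{\ref{thm:count}}\in(0,1/3)$ and $C_{\ref{thm:count}}>0$,
depending only on $S$, with the following property. If
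$0\le r,d\le c_{\ref{thm:count}}n$ and $B$ is uniform on
$S^{r\times n}$, then
\begin{align*}
\EE|\cN(B)|^{3d}\le2(qn)^{3d}
\qquad\text{and}\qquad
\PP(B\in\cD_\ell)\le(C_{\ref{thm:count}}\ell^{-1/4})^n.
\end{align*}
\end{theorem}

For $r=0$ we have $|\cN(B)|\le1$ and $B\notin\cD_\ell$. We therefore
assume $1\le r\le n/3$ in this section.

We use the following consequence of Cramer's rule. A finite family of
vectors of rank $m$ has $m$ members, namely any $m$ of maximal volume,
in terms of which all members have coefficients in $[-1,1]$. It gives
an approximate form of Odlyzko's bound \cite{Odlyzko}, also noted in
\cite{HSW}: for a subspace $V\subset\R^n$ and $0\le s<\Delta/(2n+2)$,
\begin{align}
|\{b\in S^n:\dist_\infty(b,V)\le s\}|\le q^{\dim V}.
\label{eq:tube}
\end{align}
Indeed, applying the fact above to the coordinate functionals on $V$,
we find a set $I$ of $\dim V$ coordinates with
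$\norm y_\infty\le n\norm{y_I}_\infty$ for all $y\in V$. Two of the
counted points that agree on $I$ are then within distance
$(2n+2)s<\Delta$, so they coincide.

\subsection{Two invertible blocks}

Call an $h\times r$ matrix $G$ \emph{doubly invertible} if there are
disjoint $h$-element sets $I_1,I_2\subset[r]$ such that $G_{\cdot I_1}$
and $G_{\cdot I_2}$ have inverses with all entries in $[-n^7,n^7]$.
We allow the empty matrix, with $h=0$.

\begin{lemma}\label{lem:blocks}
For every $B\in S^{r\times n}$ there are $h\ge0$ and a doubly invertible
$h\times r$ matrix with rows in $\cU(B)$ such that
$|\cN(B)|\le nq^{3h+1}$.
\end{lemma}

\begin{proof}
For each $b\in\cN(B)$ fix $u_b\in\cU(B)$ with
$\norm{u_bB-b}_\infty\le\eta$. Among all $h\ge0$, all $h\times r$
matrices $G$ with rows among the $u_b$, and all disjoint $h$-element
sets $I_1,I_2\subset[r]$, maximize
\begin{align}
\gamma^{-2h}\,|\det G_{\cdot I_1}|\,|\det G_{\cdot I_2}|.
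\label{eq:max}
\end{align}
The choice $h=0$ shows that the maximum is at least one. Thus the
inverses $Z_a=(G_{\cdot I_a})^{-1}$, $a=1,2$, exist.

Delete row $j$ of $G$, an index $i_1$ from $I_1$, and an index $i_2$
from $I_2$. By the cofactor formula, this multiplies \eqref{eq:max} by
$\gamma^2|(Z_1)_{i_1j}(Z_2)_{i_2j}|$, which is therefore at most one.
Since $\sum_{i\in I_2}G_{ji}(Z_2)_{ij}=1$ and $\norm G_\infty\le1$, we
can choose $i_2$ with $|(Z_2)_{i_2j}|\ge1/h$. Hence
$\norm{Z_1}_\infty\le h\gamma^{-2}\le n^7$. The same holds for $Z_2$,
so $G$ is doubly invertible.

Now let $b\in\cN(B)$, and put $u=u_b$, $J=I_1\cup I_2$ and
$w^a=u-u_{I_a}Z_aG$. Append the row $u$ to $G$, and append distinct
indices $j_1,j_2\notin J$ to $I_1,I_2$, respectively. By the Schur
complement formula, this multiplies \eqref{eq:max} by
$\gamma^{-2}|w^1_{j_1}w^2_{j_2}|$. So $w^1$ and $w^2$ cannot both have
two entries outside $J$ of absolute value greater than $\gamma$.
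It follows that $\dist_\infty(u,V_j)\le\gamma$ for some $j\in[r]$, where
$V_j$ is spanned by the rows of $G$ and the coordinate vectors $e_i$,
$i\in J\cup\{j\}$. Consequently
\begin{align*}
\dist_\infty(b,V_jB)\le\eta+\beta r\gamma\le\beta n^{-2}.
\end{align*}
The $r$ subspaces $V_jB$ do not depend on $b$ and have dimension at most
$3h+1$. Now apply \eqref{eq:tube} to each of them.
\end{proof}

\subsection{Relations satisfied by every column}

For $G\in\R^{h\times r}$ and $v$ uniform on $S^r$, set
\begin{align*}
p(G)=\PP\left(\dist_\infty(Gv,S^h)\le n\eta\right).
\end{align*}

\begin{lemma}\label{lem:column}
There is $\kappa\in(0,1)$, depending only on $S$, such that
$p(G)\le\kappa^h$ for every doubly invertible $h\times r$ matrix $G$.
\end{lemma}

\begin{proof}
Let $\pi(a)=\PP(\xi-\xi'=a)$ and $\kappa^2=q\sum_a\pi(a)^2$. We have
$\pi(a)\le q^{-1}$ for all $a$, and $\pi(\max S-\min S)=q^{-2}$.
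Hence $\kappa<1$.

Let $v'$ be an independent copy of $v$, and let $w=v-v'$. The events
$\norm{Gv-y}_\infty\le n\eta$, $y\in S^h$, are disjoint, so
Cauchy--Schwarz gives
\begin{align*}
p(G)^2\le q^h\sum_{y\in S^h}\PP\left(\norm{Gv-y}_\infty\le n\eta\right)^2
\le q^h\,\PP\left(\norm{Gw}_\infty\le2n\eta\right).
\end{align*}
Condition on the coordinates of $w$ outside $I_1\cup I_2$. Consider the
pairs $(w_{I_1},w_{I_2})$ of points of $(S-S)^h$ for which
$\norm{Gw}_\infty\le2n\eta$. If two such pairs agree in one component,
their other components are within distance $n^8\cdot4n\eta=4/n<\Delta$,
and so also agree. Thus these pairs $(x,x')$ form a matching. With
$\Pi=\pi^{\otimes h}$, a second use of Cauchy--Schwarz bounds the
conditional probability by
\begin{align*}
\sum_{(x,x')}\Pi(x)\Pi(x')\le\sum_{x\in(S-S)^h}\Pi(x)^2=(\kappa^2/q)^h.
&\qedhere
\end{align*}
\end{proof}

The next lemma passes from one column to all of them. Its point is that
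no net for the coefficients is required.

\begin{lemma}\label{lem:union}
Let $\mathcal G$ be a fixed family of $h\times r$ matrices, each with
$p(G)\le p$. For $B$ uniform on $S^{r\times n}$,
\begin{align*}
\PP\left(\text{some }G\in\mathcal G\text{ has all its rows in }\cU(B)\right)
\le\binom nr q^{hr}p^{n-r}.
\end{align*}
\end{lemma}

\begin{proof}
For each $W\in S^{r\times r}$ and $Y\in S^{h\times r}$, fix a matrix
$G(W,Y)\in\mathcal G$ with $\norm{G(W,Y)W-Y}_\infty\le\eta$, whenever
there is one.

Suppose that $G\in\mathcal G$ has all its rows in $\cU(B)$. Choose an
$r$-element set $J\subset[n]$ such that every column of $B$ is a
combination of the columns in $J$ with coefficients in $[-1,1]$. Choose
$Y\in S^{h\times r}$ with $\norm{GB_{\cdot J}-Y}_\infty\le\eta$. Then
$G'=G(B_{\cdot J},Y)$ is defined, and
$\norm{(G-G')B_{\cdot J}}_\infty\le2\eta$. Hence
$\norm{(G-G')B}_\infty\le2r\eta$, and every column $v$ of $B$ satisfies
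\begin{align*}
\dist_\infty(G'v,S^h)\le(2r+1)\eta\le n\eta.
\end{align*}
For fixed $J$ and $Y$, the matrix $G'$ is determined by $B_{\cdot J}$.
The other $n-r$ columns are independent of it, so they all satisfy this
inequality with probability at most $p^{n-r}$. Sum over $J$ and $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Choose $c_{\ref{thm:count}}$ so small that
$\binom nr q^{r+9d}\kappa^{n-r}\le1/2$ for
$r,d\le c_{\ref{thm:count}}n$ and large $n$. Let $h(B)$ be the integer
given by Lemma~\ref{lem:blocks}. For $h\ge1$, Lemmas~\ref{lem:column}
and~\ref{lem:union} yield
\begin{align*}
\PP(h(B)=h)\le\binom nr q^{hr}\kappa^{h(n-r)}\le2^{-h}q^{-9dh},
\end{align*}
and the final bound is trivial for $h=0$. Therefore
\begin{align*}
\EE|\cN(B)|^{3d}\le(qn)^{3d}\sum_{h\ge0}q^{9dh}\,\PP(h(B)=h)\le2(qn)^{3d}.
\end{align*}

For the second assertion, let $u\in\R^r$ have at least $\ell$ entries of
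absolute value greater than $\gamma$. The Kolmogorov--Rogozin inequality
\cite{Rogozin} states in this case that, for $v$ uniform on $S^r$,
\begin{align}
\sup_{y\in\R}\PP\left(|\langle u,v\rangle-y|\le\gamma\Delta/2\right)
\le C/\sqrt\ell.
\label{eq:rogozin}
\end{align}
As $n\eta\le\gamma\Delta/2$, we get $p(u)\le qC/\sqrt\ell$. Apply
Lemma~\ref{lem:union} with $h=1$ and $p=\min\{1,qC/\sqrt\ell\}$. Since
$n-r\ge n/2$, it gives $\PP(B\in\cD_\ell)\le(2q)^np^{n/2}$.
\end{proof}

\section{Fourier estimates for Gaussian coefficients}\label{sec:fourier}

For $x\in\R^n$ and $t>0$, define the smoothed small ball probability
\begin{align*}
\rho_t(x)=\EE_{\bxi}\exp\left(-\frac{\langle\bxi,x\rangle^2}{2t^2}\right).
\end{align*}
We say that $x$ is \emph{$(\delta,\nu)$-spread} if $|x_i|>\nu$ for at
least $\delta n$ indices $i$. From now on, $X$ is a standard Gaussian
vector in $\R^n$.

\begin{theorem}\label{thm:averaging}
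Let $\delta,\nu\in(0,1)$. There is $L_{\ref{thm:averaging}}>0$,
depending only on $S,\delta,\nu$, with the following property. For every
$M\ge1$ there is $K_{\ref{thm:averaging}}=K_{\ref{thm:averaging}}(S,M)\ge1$
such that, for all $t\ge K_{\ref{thm:averaging}}n^{3/2}q^{-n}$,
\begin{align*}
\PP\left(X\text{ is $(\delta,\nu)$-spread and }
\rho_t(X)>L_{\ref{thm:averaging}}\,t/\sqrt n\right)\le e^{-Mn}.
\end{align*}
\end{theorem}

It is essential that $L_{\ref{thm:averaging}}$ does not depend on $M$.

\subsection{The three frequency ranges}

With $\varphi(y)=\EE e^{iy\xi}$, Fourier inversion gives
\begin{align*}
\frac{\sqrt{2\pi}}t\rho_t(x)
=\int_\R e^{-t^2\theta^2/2}\prod_{j=1}^n\varphi(\theta x_j)\,d\theta
=P_x+Q_x+R_x.
\end{align*}
Here $P_x$, $Q_x$ and $R_x$ are the integrals over $|\theta|\le1$,
$1<|\theta|\le T$ and $|\theta|>T$. They are real, because
$\varphi(-y)=\overline{\varphi(y)}$.

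\begin{proposition}\label{prop:near}
Let $t>0$. If $x$ is $(\delta,\nu)$-spread, then
$|P_x|\le C_{\ref{prop:near}}/\sqrt n$, where $C_{\ref{prop:near}}$
depends only on $S,\delta,\nu$. Moreover,
$\PP(|Q_X|>1/\sqrt n)\le e^{-Mn}$ for every fixed $M\ge1$.
\end{proposition}

\begin{proof}
Fix a nonzero $\alpha\in S-S$. Then
$|\varphi(y)|^2=\EE\cos(y(\xi-\xi'))\le1-4q^{-2}\sin^2(\alpha y/2)$.
Integrating over periods of the right side, we find that for every unit
interval $J$, every $a\ne0$ and every $m\ge1$,
\begin{align}
\int_J|\varphi(ay)|^m\,dy\le C(1+|a|^{-1})/\sqrt m.
\label{eq:period}
\end{align}
For the first assertion, keep only $m=\lceil\delta n\rceil$ factors with
$|x_j|>\nu$, and apply H\"older's inequality and \eqref{eq:period}.

For the second, sum \eqref{eq:period} over the intervals $[j,j+1]$,
$j\in\mathbb Z$, weighting each by the maximum of the Gaussian density
on it. This gives $\EE|\varphi(\theta X_1)|^m\le C/\sqrt m$ for
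$|\theta|\ge1$. By H\"older's inequality and independence,
\begin{align*}
\EE|\sqrt n\,Q_X|^m\le(2T\sqrt n)^m(C/\sqrt m)^n.
\end{align*}
Fix $m$ with $C/\sqrt m\le e^{-M-1}$. The right side is then at most
$e^{-Mn}$ for large $n$, and Markov's inequality applies.
\end{proof}

\begin{proposition}\label{prop:far}
For every $M\ge1$ there is $K=K(S,M)\ge1$ such that
$\PP(|R_X|>1/\sqrt n)\le e^{-Mn}$ for all $t\ge Kn^{3/2}q^{-n}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:averaging} assuming
Proposition~\ref{prop:far}]
Use both propositions with $M+1$ in place of $M$, and take
$L_{\ref{thm:averaging}}=C_{\ref{prop:near}}+2$.
\end{proof}

\subsection{The moment as an average over matrices}

Let $k=2\lfloor c_{\ref{thm:count}}n/2\rfloor$, and let $B$ be uniform
on $S^{k\times n}$. Write $R_X^k$ as an integral over $\theta\in\R^k$,
using one row of $B$ for each of the $k$ factors. Since
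$\EE_Xe^{i\theta BX}=e^{-\norm{\theta B}_2^2/2}$, Fubini's theorem gives
\begin{align}
\EE_XR_X^k=\EE_B\,\cI(B),\qquad
\cI(B)=\int_{\min_j|\theta_j|>T}
e^{-(t^2\norm\theta_2^2+\norm{\theta B}_2^2)/2}\,d\theta.
\label{eq:moment}
\end{align}
Call a matrix \emph{separated} if each of its rows is at Euclidean
distance at least $\eta$ from the span of its other rows.

\begin{lemma}\label{lem:integral}
Fix $\ell\ge1$, and let $t\ge q^{-n}$. For every $B\in S^{k\times n}$
there is $I\subset[k]$ such that, with $A=B_{I\cdot}$ and $d=k-|I|$:
\begin{enumerate}[label=(\roman*),leftmargin=2.4em]
\item $A$ is separated, and the other $d$ rows of $B$ belong to $\cN(A)$;
\item $\cI(B)\le(2\pi)^{k/2}t^{-d}/\vol(A)$;
\item if $d<k/(\ell+1)$ and $A\notin\cD_\ell$, then $\cI(B)\le e^{-n^3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $I$ to maximize $\eta^{-|I|}\vol(B_{I\cdot})$. The empty set is
allowed, so $\vol(A)>0$. Removing a row from $A$ cannot increase this
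quantity, and hence $A$ is separated. Let $b$ be a row outside $I$, and
let $uA$ be its orthogonal projection onto the row space of $A$. Adding
$b$ to $A$ shows that $\norm{b-uA}_2\le\eta$. Exchanging the $j$th row
of $A$ for $b$ multiplies the volume by at least $|u_j|$, so
$\norm u_\infty\le1$. This proves (i).

Integration over all of $\R^k$ gives
$\cI(B)\le(2\pi)^{k/2}\det(BB^{\mathsf T}+t^2\mathrm{Id})^{-1/2}$.
Now (ii) follows from the expansion in principal minors,
\begin{align*}
\det(BB^{\mathsf T}+t^2\mathrm{Id})
=\sum_{J\subset[k]}t^{2(k-|J|)}\vol(B_{J\cdot})^2\ge t^{2d}\vol(A)^2.
\end{align*}

For (iii), let $b$ and $u$ be as above. Since $A\notin\cD_\ell$, the
number $s$ of entries of $u$ with $|u_j|>\gamma$ is less than $\ell$.
Discarding the other entries, we see that $b$ is within
$\ell_\infty$ distance $\eta+\beta k\gamma\le\beta n^{-2}$ of a
combination of $s$ rows of $A$. In the matrix formed by $b$ and these
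rows, all minors of order $s+1$ are thus $O_{S,\ell}(n^{-2})$.
Determinants of order at most $\ell$ with entries in $S$ take only
finitely many values, so these minors vanish for large $n$. As the rows
of $A$ are independent, $b$ lies exactly in the span of the $s$ rows.

We have $d\ell<k-d=|I|$, so some index $j\in I$ is not used by any of
the $d$ rows outside $I$. All rows of $B$ other than the $j$th then lie
in the span of the rows indexed by $I\setminus\{j\}$. Because $A$ is
separated, $\norm{\theta B}_2\ge\eta|\theta_j|\ge n^2$ on the domain of
integration. Hence
$\cI(B)\le e^{-n^4/2}(\sqrt{2\pi}/t)^k\le e^{-n^3}$.
\end{proof}

\subsection{Completing the far frequency estimate}

We need the following standard bound, which is Corollary~2.4 of
\cite{HW} applied to the projection onto $H^\perp$: for every subspace
$H\subset\R^n$ with $\dim H\le n/2$,
\begin{align}
\PP\left(\dist(\bxi,H)\le c\sqrt n\right)\le2e^{-cn}.
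\label{eq:distance}
\end{align}

\begin{proof}[Proof of Proposition~\ref{prop:far}]
The constants $\ell\ge1$ and $K\ge q$ will be chosen at the end.
Put $\omega(A)=1/\vol(A)$ if $A$ is separated, and $\omega(A)=0$
otherwise. For $0\le d\le k$, let $A_d$ be uniform on
$S^{(k-d)\times n}$. If $D_j$ is the distance from its $j$th row to the
span of the earlier rows, then
$\omega(A_d)\le\prod_jD_j^{-1}\one_{\{D_j\ge\eta\}}$. Given the earlier
rows, \eqref{eq:distance} bounds the expectation of
$D_j^{-3}\one_{\{D_j\ge\eta\}}$ by
$(c\sqrt n)^{-3}+2\eta^{-3}e^{-cn}\le(C/\sqrt n)^3$. Thus
\begin{align}
\EE\,\omega(A_d)^3\le(C/\sqrt n)^{3(k-d)}.
\label{eq:volume}
\end{align}

Let $\cE_d$ be the event $\{A_d\in\cD_\ell\}$ if $d<k/(\ell+1)$, and the
whole probability space otherwise. For a fixed $I$, given
$A=B_{I\cdot}$, the other $d$ rows of $B$ all lie in $\cN(A)$ with
probability $(|\cN(A)|q^{-n})^d$. Summing over $I$ in
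Lemma~\ref{lem:integral} and using \eqref{eq:moment}, we obtain
\begin{align*}
\EE R_X^k\le e^{-n^3}+(2\pi)^{k/2}\sum_{d=0}^k\binom kd(tq^n)^{-d}\,
\EE\left[\omega(A_d)\,|\cN(A_d)|^d\,\one_{\cE_d}\right].
\end{align*}
By H\"older's inequality, \eqref{eq:volume} and Theorem~\ref{thm:count},
the last expectation is at most
\begin{align*}
(C/\sqrt n)^{k-d}\cdot2(qn)^d\cdot\PP(\cE_d)^{1/3}.
\end{align*}
Since $tq^n\ge Kn^{3/2}$, we have $(tq^n)^{-d}(qn)^d\le(q/K)^dn^{-d/2}$.
The second part of Theorem~\ref{thm:count} now gives
\begin{align*}
\EE(\sqrt n\,R_X)^k
&\le n^{k/2}e^{-n^3}+C^k\max_{0\le d\le k}(q/K)^d\,\PP(\cE_d)^{1/3}\\
&\le n^{k/2}e^{-n^3}+C^n\ell^{-n/12}+C^n(q/K)^{k/(\ell+1)},
\end{align*}
where $C$ depends only on $S$. Recall that $k\ge c_{\ref{thm:count}}n/2$.
Choosing first $\ell$ and then $K$ large in terms of $S$ and $M$ makes
the right side at most $e^{-Mn}$ for large $n$. As $k$ is even, Markov's
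inequality finishes the proof.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Let $\Cons(\delta,\nu)$ be the set of unit vectors $y\in\R^n$ for which
some $\lambda\in\R$ satisfies $|y_i-\lambda|\le\nu/\sqrt n$ for at least
$(1-\delta)n$ indices $i$. The following is Theorem~1.5 of Jain, Sah and
Sawhney \cite{JSS}, written out for the uniform law on $S$.

\begin{lemma}\label{lem:structured}
There are $\delta,\nu\in(0,1)$ and $c>0$, depending only on $S$, such
that for all large $n$ and $0\le s\le1$,
\begin{align*}
\PP\left(\inf_{y\in\Cons(\delta,\nu)}\norm{M_ny}_2\le s\right)
\le\tfrac12a_n(S)+(s+q^{-n})e^{-cn}.
\end{align*}
\end{lemma}

Fix these $\delta,\nu$, and write $\Cons=\Cons(\delta,\nu)$. Taking
$\lambda=0$ shows that $\sqrt n\,y$ is $(\delta,\nu)$-spread for every
unit vector $y\notin\Cons$.

To apply Theorem~\ref{thm:averaging}, we thicken a single kernel vector
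into a set of positive volume.

\begin{lemma}\label{lem:perturb}
Let $A\in S^{(n-1)\times n}$, and let $y\in\ker A$ be a unit vector.
Let $\tau>0$ and $t=\sqrt{2n}\,\tau$. If $w$ is uniform on
$[-\tau/\beta,\tau/\beta]^n$, then with probability at least $1/3$ the
vector $x=\sqrt n\,y+w$ satisfies
\begin{align*}
\tfrac12\rho_\tau(y)\le\rho_t(x)\le8\rho_{2\tau}(y)
\qquad\text{and}\qquad\norm{Ax}_2^2\le nt^2.
\end{align*}
\end{lemma}

\begin{proof}
Put $U=\sqrt n\langle\bxi,y\rangle/t$ and $V=\langle\bxi,w\rangle/t$.
We have $\EE_{\bxi}e^{-U^2}=\rho_\tau(y)$ and
$\EE_{\bxi}e^{-U^2/4}=\rho_{2\tau}(y)$. Since
$U^2/4-V^2/2\le(U+V)^2/2\le U^2+V^2$,
\begin{align*}
\rho_\tau(y)-\EE_{\bxi}\left[e^{-U^2}V^2\right]
\le\rho_t(x)\le\EE_{\bxi}\left[e^{-U^2/4}e^{V^2/2}\right].
\end{align*}
For each fixed $\bxi$, we have $\EE_wV^2\le1/6$. Also
$\EE_we^{gV}\le e^{g^2/12}$ for all $g\in\R$, because
$\sinh(s)/s\le e^{s^2/6}$. Averaging over a standard Gaussian $g$ gives
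$\EE_we^{V^2/2}\le\sqrt{6/5}<4/3$. Finally $Ax=Aw$, and the variance
bound applied to each row gives $\EE_w\norm{Aw}_2^2\le nt^2/6$.
By Markov's inequality, the three asserted inequalities fail with
probabilities at most $1/3$, $1/6$ and $1/6$, respectively.
\end{proof}

\begin{proposition}\label{prop:normal}
Let $A$ be uniform on $S^{(n-1)\times n}$. With probability at least
$1-q^{-n}$, every unit vector $y\in\ker A$ outside $\Cons$ satisfies
\begin{align*}
\PP_{\bxi}\left(|\langle\bxi,y\rangle|\le s\right)
\le C_{\ref{prop:normal}}(s+nq^{-n})\qquad\text{for all }s\ge0,
\end{align*}
where $C_{\ref{prop:normal}}$ depends only on $S$.
\end{proposition}

\begin{proof}
We use Theorem~\ref{thm:averaging} with parameters $\delta,\nu/2$ and an
exponent $M$ to be chosen. Let $L=\max\{3L_{\ref{thm:averaging}},2/\nu\}$
and $\tau_j=2^jK_{\ref{thm:averaging}}nq^{-n}$ for $j\ge0$.
If $\rho_{\tau_j}(y)\le L\tau_j$ for all $j$, then $y$ satisfies the
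conclusion, because
$\PP_{\bxi}(|\langle\bxi,y\rangle|\le\tau)\le e^{1/2}\rho_\tau(y)$.
Otherwise, since $\rho_\tau\le1$, there is a largest scale $\tau=\tau_j$
at which this bound fails, and
\begin{align}
\tau<1/L\le\nu/2,\qquad\rho_\tau(y)>L\tau,\qquad\rho_{2\tau}(y)\le2L\tau.
\label{eq:threshold}
\end{align}

Fix $\tau=\tau_j$, and let $\cE_\tau$ be the event that some unit vector
$y\in\ker A$ outside $\Cons$ satisfies \eqref{eq:threshold}.
With $t=\sqrt{2n}\,\tau$, define the deterministic set
\begin{align*}
\mathcal B=\{x\in\R^n:x\text{ is $(\delta,\nu/2)$-spread and }
L\tau/2<\rho_t(x)\le16L\tau\}.
\end{align*}
As $L\tau/2\ge L_{\ref{thm:averaging}}t/\sqrt n$,
Theorem~\ref{thm:averaging} gives $\PP(X\in\mathcal B)\le e^{-Mn}$.

Suppose that $\cE_\tau$ occurs. Every point of the cube
$\sqrt n\,y+[-\tau/\beta,\tau/\beta]^n$ is $(\delta,\nu/2)$-spread and
has Euclidean norm at most $2\sqrt n$. By Lemma~\ref{lem:perturb}, at
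least a third of this cube consists of points $x\in\mathcal B$ with
$\norm{Ax}_2^2\le nt^2$. Hence, for $X$ independent of $A$,
\begin{align*}
\EE_X\left[\one_{\{X\in\mathcal B\}}e^{-\norm{AX}_2^2/(2t^2)}\right]
\ge\tfrac13(2\tau/\beta)^n(2\pi)^{-n/2}e^{-2n}e^{-n/2}\ge(c\tau)^n.
\end{align*}
The rows of $A$ are independent, so
$\EE_Ae^{-\norm{Ax}_2^2/(2t^2)}=\rho_t(x)^{n-1}$. Averaging over $A$
therefore gives
\begin{align*}
(c\tau)^n\,\PP(\cE_\tau)
\le\EE_X\left[\one_{\{X\in\mathcal B\}}\rho_t(X)^{n-1}\right]
\le(16L\tau)^{n-1}e^{-Mn}.
\end{align*}
Neither $c$ nor $L$ depends on $M$, so we may fix $M\ge1$ with
$e^M\ge16Lq^2/c$. Then $\PP(\cE_\tau)\le\tau^{-1}q^{-2n}$, and the
proposition follows because $\sum_j\tau_j^{-1}\le q^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By enlarging $C_{\ref{thm:main}}$, we may assume that $n$ is large and
$z\le\nu$. Set $s=z/\nu$. Let $\mathcal C$ be the event that the infimum
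of $\norm{M_ny}_2$, or that of $\norm{M_n^{\mathsf T}y}_2$, over
$y\in\Cons$ is at most $s$. By Lemma~\ref{lem:structured},
\begin{align*}
\PP(\mathcal C)\le a_n(S)+2(s+q^{-n}).
\end{align*}

Let $Z_1,\ldots,Z_n$ be the columns of $M_n$. For each $j$, choose a
unit vector $Y_j$ orthogonal to all $Z_i$ with $i\ne j$, as a function
of those columns. Suppose that $\mathcal C$ fails and that
$\norm{M_nx}_2\le z/\sqrt n$ for some unit vector $x$. Then
$x\notin\Cons$, so $|x_j|>\nu/\sqrt n$ for at least $\delta n$ indices
$j$. For each of them,
\begin{align*}
\norm{M_n^{\mathsf T}Y_j}_2=|\langle Z_j,Y_j\rangle|
=\frac{|\langle M_nx,Y_j\rangle|}{|x_j|}\le s,
\end{align*}
and therefore $Y_j\notin\Cons$. Since $Z_j$ is independent of the other
columns, Markov's inequality and Proposition~\ref{prop:normal} give
\begin{align*}
\PP\left(s_n(M_n)\le z/\sqrt n,\ \mathcal C^c\right)
&\le\frac1{\delta n}\sum_{j=1}^n
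\PP\left(Y_j\notin\Cons,\ |\langle Z_j,Y_j\rangle|\le s\right)\\
&\le\delta^{-1}\left(C_{\ref{prop:normal}}(s+nq^{-n})+q^{-n}\right).
\end{align*}
Adding the bound for $\PP(\mathcal C)$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sing}]
The upper bound is Theorem~\ref{thm:main} with $z=0$. The lower bound is
the usual inclusion--exclusion argument. Consider the $2n^2$ events
$M_nv=0$ and $M_n^{\mathsf T}v=0$, where $v=e_i$ or $v=e_i\pm e_j$ with
$i<j$. Each implies singularity, and their probabilities add up to
$a_n(S)$. Any two of them confine $M_n$ to a subspace of
$\R^{n\times n}$ of codimension at least $2n-1$. By \eqref{eq:tube} with
$s=0$, in dimension $n^2$, this has probability at most $q^{1-2n}$.
Hence $\PP(M_n\text{ is singular})\ge a_n(S)-2n^4q^{1-2n}$.
Finally, $a_n(\{-1,1\})=2n(n-1)2^{-n}$, which gives \eqref{eq:conj}.
\end{proof}

\end{document}
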